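\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\let\eps\varepsilon
\newcommand{\Gr}{\mathcal G^{(r)}}
\newcommand{\cH}{\mathcal H}
\newcommand{\mo}{m^{(1)}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\title{Finding spanning structures in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a spanning hypergraph with bounded degree and small separators. Suppose that a random hypergraph of density $q$ is likely to contain a copy of $H$ in which linearly many vertices can be exchanged for outside vertices by local changes. We show that a deterministic polynomial time algorithm then finds $H$ at density $n^\eps q$. This makes Riordan's theorem algorithmic, up to a factor $n^\eps$, for all bounded-degree graphs with small separators. For planar graphs $p=n^{-1/3+\eps}$ suffices, and the exponent $1/3$ is optimal.

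We also answer a question of Allen, B\"ottcher, Kohayakawa and Person: multi-round exposure in sparse random hypergraphs can always be simulated deterministically. We determine the cost of doing so asymptotically.
\end{abstract}
\maketitle

\section{Introduction}

For many spanning structures we know when they appear in the random $r$-uniform hypergraph $\Gr(n,p)$, but not how to find them. Riordan~\cite{Rio} proved by the second moment method that an $n$-vertex graph $H$ of bounded degree a.a.s.\ appears in $G(n,p)$ when $p\gg n^{-1/\gamma(H)}$, where
\[\gamma(H):=\max\Big\{\frac{e(F)}{v(F)-2}\colon F\subseteq H,\ v(F)\ge3\Big\}\]
is at least $2$. Parczyk and Person~\cite{PP} extended this to hypergraphs, and Dudek and Frieze~\cite{DF} used the same method for tight Hamilton cycles. These proofs give no efficient algorithm, and neither do those in~\cite{JKV,FKNP}. Dudek and Frieze asked for one in their setting. B\"ottcher~\cite[Problem~4.13]{Bot} asked for a constructive proof of Riordan's theorem.

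Constructive results close to the threshold have been obtained one structure at a time. Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP} introduced the reservoir method to find tight Hamilton cycles at $p=n^{-1+\eps}$. K\"uhn and Osthus~\cite{KO} used a similar method for the square of a Hamilton cycle. Nenadov and \v Skori\'c~\cite{NS} reduced the loss in both results to a polylogarithm, in quasipolynomial time. Allen, Koch, Parczyk and Person~\cite{AKPP} found tight Hamilton cycles deterministically in polynomial time at $p=C\log^3n/n$. Montgomery~\cite{Mon} treated trees, and Ferenczi and Grigoriev~\cite{FG} recently studied almost spanning grids. The general embedding methods need much larger $p$. They require about $n^{-1/\Delta}$~\cite{AF} or $n^{-1/(\Delta-1/2)}$~\cite{FN} for maximum degree $\Delta$, and $n^{-1/(2D+1)}$ for degeneracy $D$~\cite{ABHKP}.

We show that, for every hypergraph with small separators, the reservoir method succeeds as soon as a reservoir \emph{exists}.

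Fix $r\ge2$. The \emph{shadow} of an $r$-graph joins two vertices if they lie in a common edge. A class $\cH$ of $r$-graphs is \emph{separable} if its members have bounded maximum degree and for each $\eta>0$ there is a $K$ with the following property. In the shadow of any $H\in\cH$, every vertex set $U$ can be split into components of order at most $K$ by deleting at most $\eta|U|$ of its vertices. Factors, powers of tight cycles and lattices form separable classes. So do bounded-degree graphs with an excluded minor~\cite{AST}.

A \emph{switch} of $H$ is an injection $\psi\colon V(H)\to V(H)\cup\{*\}$ whose image contains the new vertex $*$. Its \emph{support} is the set of vertices that it moves, and its \emph{port} is the vertex of $H$ missing from its image. In $H^\psi:=H\cup\psi(H)$ the port can be exchanged for $*$ by changing the copy of $H$ on the support only. An \emph{$(s,c)$-system} is a set $\Psi$ of at least $c\,v(H)$ switches with disjoint supports of size at most $s$, each with its own new vertex. We put $H^\Psi:=\bigcup_{\psi\in\Psi}H^\psi$. Finally, $\mo(J)$ is the maximum of $e(F)/(v(F)-1)$ over all $F\subseteq J$ with $v(F)\ge2$.

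\begin{theorem}\label{thm:main}
For every separable class $\cH$ of $r$-graphs and all $s,c,\eps>0$ there is a deterministic polynomial time algorithm with the following property. Let $H\in\cH$ have $n$ vertices, and suppose that one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item With probability at least $1/2$, the hypergraph $\Gr(2n,q)$ contains a copy of $H^\Psi$ for some $(s,c)$-system $\Psi$.
\item We have $q=n^{-1/m}$, and $H$ has an $(s,c)$-system in which every switch satisfies $\mo(H^\psi)\le m$.
\end{enumerate}
Then for $n^\eps q\le p\le1/3$ the algorithm, given $H$, a.a.s.\ finds a copy of $H$ in $\Gr(n,p)$.
\end{theorem}

Condition (a) is purely existential. We show in Section~\ref{sec:conclude} that it is necessary for any algorithm, however slow, whose output responds locally to changes in its input. Condition (b) reduces the design of an algorithm to exhibiting a sparse gadget. The bound $p\le1/3$ is needed only to make the algorithm deterministic.

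\begin{corollary}\label{cor:examples}
Let $\eps>0$. In each of the following cases a deterministic polynomial time algorithm a.a.s.\ finds the given $n$-vertex $r$-graph $H$ in $\Gr(n,p)$ for $n^{-1/m+\eps}\le p\le1/3$.
\begin{enumerate}[label=\rm(\roman*)]
\item $H$ is a graph from a separable class, and $m=\gamma(H)$.
\item $H$ is the $3$-graph of faces of a bounded-degree triangulation of the $2$-sphere, and $m=2$.
\item $H$ has vertex set $\mathbb Z_n$, and its edges are the translates of $m$ fixed $r$-sets of integers.
\end{enumerate}
\end{corollary}

Part (i) is Riordan's bound. It gives $n^{-1/3+\eps}$ for all bounded-degree planar graphs, and $n^{-1/2+\eps}$ for the triangle-free ones. Part (iii) includes all powers of tight cycles, although for these particular structures~\cite{NS,AKPP} lose less than $n^\eps$ in the cases they cover. The expected number of copies of $H$ is at most $n!\,p^{e(H)}$, so the exponent $1/m$ is optimal whenever $e(H)=(m-o(1))n$. This covers (ii), (iii) with distinct orbits, maximal planar graphs and square grids.

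Like the algorithm in~\cite{ABKP}, ours splits its input into independent random hypergraphs. It was asked in~\cite{ABKP} how proofs using such multi-round exposure can be made deterministic. Our second theorem answers this: the edges that we can spare supply the random bits. Write $N:=\binom nr$. Two random objects are \emph{close} if their total variation distance is $o(1)$.

\begin{theorem}\label{thm:coins}
Let $\zeta>0$, let $(\log n)^5/N\le p\le(\log n)^{-5}$, and let $0\le q<p$ satisfy $(p-q)N/\sqrt{pN}\to\infty$. Put $\Lambda:=(p-q)N\log_2(1/p)$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\ell\le(1-\zeta)\Lambda$, then a deterministic polynomial time algorithm turns $G=\Gr(n,p)$ into $G'\subseteq G$ and $\xi\in\{0,1\}^\ell$ such that $(G',\xi)$ is close to $\Gr(n,q)$ together with $\ell$ independent fair coins.
\item If $\ell\ge(1+\zeta)\Lambda$, then no function of $G$ has this property.
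\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:derand}
Let $(\log n)^5/N\le q\le(\log n)^{-6}$.
\begin{enumerate}[label=\rm(\roman*)]
\item Fix $\zeta>0$ and $a_1,\dots,a_k>0$ with sum $1$, and put $\theta:=\sum a_i\log_2(1/a_i)$. For
\[p=\Big(1+\frac{\theta+\zeta}{\log_2(1/q)}\Big)q\]
a deterministic polynomial time algorithm finds $k$ subhypergraphs of $\Gr(n,p)$ that are jointly close to independent copies of $\Gr(n,a_iq)$, $i\in[k]$. With $\theta-\zeta$ in place of $\theta+\zeta$, no deterministic procedure does so.
\item Let $qN\ge n$ and fix $\lambda>0$. Suppose that a randomised polynomial time algorithm a.a.s.\ finds a member of some family of $r$-graphs in $\Gr(n,q)$. Suppose also that, whenever it tosses a coin, its state apart from the read-only input takes at most $\lambda qN\log(1/q)$ bits. Then a deterministic polynomial time algorithm does the same in $\Gr(n,(1+C\lambda)q)$, where $C$ depends only on the exponent of the running time.
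\end{enumerate}
\end{corollary}

These statements use no complexity assumption. The idea of taking randomness from the input is known from derandomisation; see~\cite{GW,Hoz}.

\smallskip
\paragraph{\bf Organisation.}
Section~\ref{sec:proof} states four lemmas and derives Theorem~\ref{thm:main}. Three of them are proved in Section~\ref{sec:embed}. Section~\ref{sec:coins} proves the fourth, together with Theorem~\ref{thm:coins} and Corollary~\ref{cor:derand}. Section~\ref{sec:examples} proves Corollary~\ref{cor:examples}, and Section~\ref{sec:conclude} discusses what remains open.

\section{Lemmas and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Notation}
Neighbours, distances and connectivity refer to the shadow. An \emph{embedding} is an injection that maps edges to edges. In an $r$-graph $J$ we write $e(X)$ for the number of edges inside $X$. For disjoint $X$ and $R$ we put $e(X|R):=e(X\cup R)-e(R)$. The \emph{blocks of $J$ over $R$} are the components of the shadow after deleting $R$. No edge meets two blocks, so $e(\,\cdot\,|R)$ is additive over blocks.

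An $n$-vertex $r$-graph $H$ is \emph{$(\alpha,K)$-sparse} if every connected $r$-graph $F$ on at most $K$ vertices has at most $n^{v(F)-\alpha e(F)}$ embeddings in $H$. A switch $\psi$ with support $S$ is \emph{$(\alpha,K)$-light} if $\alpha e(F)\le v(F)-1$ for every connected $F\subseteq H^\psi$ that has at most $K$ vertices and meets $S\cup\{*\}$.

We write $\Delta$ for the degree bound of $\cH$ and assume that $n$ is large. Probabilities given to an algorithm are rationals with polynomially many digits.

\subsection{Outline of the proof}
We find a small set $Z$ that cuts $H$ into bounded blocks, each of which is easy to embed once $Z$ is embedded. Most switches lie far from $Z$. We join them into \emph{links}, which can be attached to any two given vertices and can cover either one of them. From links and spare copies of blocks we build a reservoir, that is, a set of vertices any prescribed number of which can be freed. We embed all of $H$ except for some \emph{holes}. Finally we fill the holes with the leftover vertices and with vertices freed from the reservoir.

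\subsection{Lemmas}
The first lemma provides $Z$. Its proof uses a closure operation familiar from zero-one laws~\cite{SS}.

\begin{lemma}[Peeling lemma]\label{lem:peel}
For every separable $\cH$, all $0<\beta<\alpha$ and all $\eta>0$ there is a $K$ with the following property. Given an $(\alpha,K)$-sparse $H\in\cH$ and $U\subseteq V(H)$, we can find in polynomial time a set $Z\subseteq U$ with $|Z|\le\eta|U|$ such that the blocks of $H[U]$ over $Z$ have at most $K$ vertices, and $\beta e(X|Z)\le|X|$ for all $X\subseteq U\setminus Z$.
\end{lemma}

All our embedding is done by the next lemma, a relative of the connecting lemma in~\cite{NS}.

\begin{lemma}[Extension lemma]\label{lem:ext}
Fix $\beta,K>0$. Let $J$ be an $r$-graph of maximum degree at most $K$ whose blocks over $R\subseteq V(J)$ have at most $K$ vertices. Suppose that
\begin{enumerate}[label=\rm(E\arabic*)]
\item $\beta e(X|R)\le|X|$ for all $X\subseteq V(J)\setminus R$, and
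\item every connected $F$ has at most $Kn^{v(F)-\beta e(F)}$ embeddings in $J-R$.
\end{enumerate}
Let $\varphi\colon R\to[n]$ be injective, and let $W\subseteq[n]\setminus\varphi(R)$ satisfy $|W|\ge v(J)-|R|+n/K$. Take $\lceil\log^2n\rceil$ independent copies of $\Gr(n,p_0)$, where $p_0\ge n^{-\beta}\log^2n$. With probability at least $1-n^{-2}$, a deterministic polynomial time algorithm extends $\varphi$ injectively to $V(J)$, using new vertices from $W$ only, so that every edge not inside $R$ is mapped to an edge of one of the copies.
\end{lemma}

The reservoir follows a template. This idea is due to Montgomery~\cite{Mon}; we need an explicit version.

\begin{lemma}[Template lemma]\label{lem:template}
Given $0\le g\le h$, we can construct in polynomial time a bipartite graph with $O(h)$ vertices and maximum degree at most $3$, with classes $T$ (the \emph{tokens}) and $\Sigma$ (the \emph{sockets}), and a set $T_0\subseteq T$ of size $h$, such that $\Sigma$ has a perfect matching to $T\setminus Q$ for every $g$-subset $Q\subseteq T_0$.
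\end{lemma}

The last lemma is a form of Theorem~\ref{thm:coins} that allows larger $p$ but uses a short seed.

\begin{lemma}[Coin lemma]\label{lem:coin}
Fix $\zeta>0$. Let $0\le p'<p\le1/3$ satisfy $(p-p')N/\sqrt{pN}\to\infty$, and let $\ell\le(1-\zeta)(p-p')N\log_2\frac{1-p}{p}$. There is a deterministic polynomial time algorithm which, given $p'$, $\ell$, $G=\Gr(n,p)$ and an independent uniform seed of $6\lceil\log_2N\rceil$ bits, outputs $G'\subseteq G$ and $\xi\in\{0,1\}^\ell$ such that $(G',\xi)$ is close to $\Gr(n,p')$ together with $\ell$ independent fair coins.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Constants.} We may assume that $H$ has an edge and that $c\le1\le s$. Write $q=n^{-\alpha_0}$. In case (a) we have $q(2n)^r\ge1/2$, and in case (b) we have $m\ge1/(r-1)$. Hence $\eps<\alpha_0\le r+1$ and $pN\ge n^{\eps/2}$.

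Let $\alpha$ be the largest multiple of $\eps/4$ that is at most $\alpha_0-\eps/4$. There are boundedly many possible values and the algorithm tries them all, so we treat $\alpha$ as fixed. Put
\[\beta:=\alpha-\eps/4,\qquad\beta_1:=\alpha-\eps/6,\qquad\beta_2:=\alpha-\eps/12.\]
Choose integers $\rho,k\ge2$ with
\begin{equation}\label{eq:const}
(1-\beta_1/\beta_2)\rho\ge\beta_1\Delta s+1\qquad\text{and}\qquad(1-\beta/\beta_1)k\ge1.
\end{equation}
Let $\eta:=c/\big(4s(r\Delta)^{\rho+1}\big)$. Let $K_1$ be given by Lemma~\ref{lem:peel} for $\beta_2$, $\alpha$ and $\eta$, and put $K:=\max\{\rho,ksK_1\}$. From now on, sparse and light refer to $(\alpha,K)$.

\begin{claim}\label{cl:sparse}
$H$ is sparse and has an $(s,c/2)$-system of light switches.
\end{claim}
\begin{proof}
In case (a), Markov's inequality shows that a.a.s.\ every $F$ on at most $K$ vertices has at most $(2n)^{v(F)}q^{e(F)}\log n$ embeddings in $\Gr(2n,q)$. So this bound holds in $H^\Psi$ for some $(s,c)$-system $\Psi$. If $e(F)\ge1$, the bound is at most $n^{v(F)-\alpha e(F)-\eps/5}$. Thus $H$ is sparse. Moreover, the connected $F$ with $v(F)\le K$ and $\alpha e(F)>v(F)-1$ have $o(n)$ embeddings in $H^\Psi$ in total. Hence all but $o(n)$ switches in $\Psi$ are light.

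In case (b) all switches of the system are light. A connected $F\subseteq H$ with $v(F)\le K$ and $e(F)\ge1$ has $O(n)$ embeddings in $H$, while $v(F)-\alpha e(F)\ge1+\eps/4$.
\end{proof}

\emph{Preprocessing.} Let $p_0$ be the least power of $2$ that is at least $n^{-\beta}\log^2n$. Put $u:=\lceil\log^4n\rceil$ and $p':=1-(1-p_0)^u$. Since $\beta>\alpha_0-3\eps/4$, we have $p'\le n^{-\eps/5}p$. Apply Lemma~\ref{lem:coin} with $\ell:=\lceil p'N\log^7n\rceil=o(pN)$.

Label each edge of $G'$ with a $p_0$-random subset of $[u]$, conditioned on being non-empty. We decide the elements one at a time, each with $O(\log n)$ coins from $\xi$ and error at most $N^{-3}$. A.a.s.\ $e(G')\le p'N\log n$, so we have enough coins. Let $G_i$ consist of the edges whose label contains $i$. Then $G_1,\dots,G_u$ are jointly close to independent copies of $\Gr(n,p_0)$.

It therefore suffices to give a deterministic algorithm that a.a.s.\ succeeds on $u$ independent copies of $\Gr(n,p_0)$. We run it for each of the polynomially many seeds and check the outputs.

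\smallskip
\emph{Step 1: cells.} Apply Lemma~\ref{lem:peel} to $V(H)$. This gives a set $Z$ of at most $\eta n$ vertices, over which all blocks have at most $K_1$ vertices, and
\begin{equation}\label{eq:safe}
\beta_2\,e_H(X|Z)\le|X|\qquad\text{for all }X\subseteq V(H)\setminus Z.
\end{equation}
By exhaustive search find a maximal family of light switches with disjoint supports of size at most $s$. By Claim~\ref{cl:sparse} it has at least $cn/(2s)$ members. Discard those whose support is within distance $\rho+1$ of $Z$. By the choice of $\eta$, at least $cn/(4s)$ remain.

The \emph{cell} of a remaining switch is the union of the blocks meeting its support. It has at most $sK_1$ vertices. So we can greedily \emph{select} $cn/(4s^2K_1)$ switches with disjoint cells.

For the next two claims, call a set $X$ disjoint from $Z$ \emph{tied} if it cannot be split into two non-empty parts such that no edge inside $X\cup Z$ meets both. Every set splits into tied parts over which $e(\,\cdot\,|Z)$ is additive.

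\begin{claim}\label{cl:cell}
Let $\psi$ be a selected switch with support $S$ and cell $C$, and let $X\subseteq C\cup\{*\}$. In $H^\psi$ we have $\beta_1e(X|Z)\le|X|$. If $X$ meets $S\cup\{*\}$, then $\beta_1e(X|Z)\le|X|-1$.
\end{claim}
\begin{proof}
We may assume that $X$ is tied. At most $\Delta s$ edges of $H^\psi$ are not in $H$. Each of these meets $S\cup\{*\}$, and its vertices other than $*$ are within distance $1$ of $S$. If $X$ misses $S\cup\{*\}$, then~\eqref{eq:safe} applies.

Suppose that $X$ meets $S\cup\{*\}$. If $|X|\ge\rho$, then by~\eqref{eq:safe} and~\eqref{eq:const},
\[\beta_1e(X|Z)\le(\beta_1/\beta_2)|X|+\beta_1\Delta s\le|X|-1.\]
If $|X|<\rho$, then every vertex of $X$ other than $*$ is within distance $\rho$ of $S$ in $H$. So no edge meets both $X$ and $Z$. Hence $H^\psi[X]$ is connected and $e(X|Z)=e(X)$, and the bound holds because $\psi$ is light.
\end{proof}

\emph{Step 2: links.} Take $k$ selected switches $\psi_i$, with supports $S_i$, cells $C_i$, ports $a_i$ and new vertices $*_i$. For each $i$ take the edges of $H^{\psi_i}$ that meet $C_i\cup\{*_i\}$. They lie inside $Z\cup C_i\cup\{*_i\}$. Identify $*_i$ with $a_{i+1}$ for all $i<k$. We call the result a \emph{link}. Its \emph{ends} are $a_1$ and $*_k$, and its other vertices outside $Z$ are \emph{inner}. The ends have no neighbours in $Z$ and are not adjacent, so every edge of a link contains an inner vertex.

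We can map $C_1\cup\dots\cup C_k$ into the link by the identity, or by applying $\psi_i$ on each $C_i$. Together with the identity on $Z$, both maps preserve all edges of $H$ meeting these cells. Both cover all inner vertices and exactly one end, namely $a_1$ in the first case and $*_k$ in the second.

\begin{claim}\label{cl:link}
Let $X$ be a set of inner vertices of a link with ends $x,y$. Then $\beta e(X|Z\cup\{x,y\})\le|X|$. If $X$ meets some $S_i\cup\{*_i\}$, then $\beta e(X|Z)\le|X|-1$.
\end{claim}
\begin{proof}
Let $Y$ be any set of vertices of the link outside $Z$. Suppose that $Y$ contains $j$ of the $k-1$ identified vertices and meets $j'$ of the sets $S_i\cup\{*_i\}$. Summing Claim~\ref{cl:cell} over the cells gives
\[\beta_1e(Y|Z)\le|Y|+j-j'.\]
Either $j=j'=0$ or $j'\ge j+1$. This proves the second assertion.

Now split $X\cup\{x,y\}$ into tied parts $Y$. We have just seen that $\beta e(Y|Z)\le|Y|$, and that $\beta e(Y|Z)\le|Y|-1$ if $Y$ contains an end. If $Y$ contains both ends, then it contains all identified vertices, so $|Y|\ge k+1$. By~\eqref{eq:const} we then have $\beta e(Y|Z)\le(\beta/\beta_1)(|Y|-1)\le|Y|-2$. Summing gives $\beta e(X\cup\{x,y\}|Z)\le|X|$, which implies the first assertion.
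\end{proof}

\emph{Step 3: the reservoir.} Let $t:=\lfloor c'n\rfloor$, where $c'>0$ is a small constant. Declare $t$ selected cells to be \emph{holes}. Let $h\le sK_1t$ be their total size, put $g:=h-t$, and take the template from Lemma~\ref{lem:template}. We build an $r$-graph $M$ from $H$ as follows.
\begin{enumerate}[label=\rm(\roman*)]
\item Delete the holes, and add the tokens as new vertices.
\item For each socket $\sigma$ choose a block $B_\sigma=\{b_1,\dots,b_d\}$ from an unused selected cell. Replace it by one copy $B_{\sigma,x}$ for each token $x$ adjacent to $\sigma$. Each copy is attached to $Z$ in the same way as $B_\sigma$. Add new vertices $w_{\sigma,2},\dots,w_{\sigma,d}$.
\item For each copy $B_{\sigma,x}$ and each $i\in[d]$, turn $k$ unused selected cells into a link. Identify one of its ends with the copy of $b_i$ in $B_{\sigma,x}$. Identify the other end with $x$ if $i=1$, and with $w_{\sigma,i}$ otherwise.
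\end{enumerate}
This uses $O(t)$ cells, so we have enough if $c'$ is small. The maximum degree of $M$ is bounded. Let $H^-$ be $H$ with the holes deleted.

\begin{claim}\label{cl:reservoir}
For every $g$-subset $Q\subseteq T_0$ we can find in polynomial time an embedding of $H^-$ in $M$ that fixes $Z$ pointwise and has image $V(M)\setminus Q$.
\end{claim}
\begin{proof}
Match $\Sigma$ to $T\setminus Q$. If $\sigma$ is matched to $x$, map $B_\sigma$ to $B_{\sigma,x}$. Let the links attached to $B_{\sigma,x}$ cover their other ends, which are $x,w_{\sigma,2},\dots,w_{\sigma,d}$. For every other copy $B_{\sigma,x'}$, let its links cover the vertices of that copy. Use the identity on the rest of $H^-$. Every edge of $H^-$ lies in the union of $Z$ and one block, so this is an embedding. It covers each vertex outside $Q$ exactly once.
\end{proof}

In particular, $v(M)=n-h+g=n-t$.

\smallskip
\emph{Step 4: embedding $M$.} We apply Lemma~\ref{lem:ext} repeatedly, with the exponent $\beta$, a sufficiently large constant, and fresh random hypergraphs each time. The set $W$ always consists of the unused vertices of $[n]$. As $v(M)=n-t$, it is large enough.

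First we embed $H[Z]$. Iterating Lemma~\ref{lem:peel} gives sets $Z=Z_1\supseteq Z_2\supseteq\dots$, each at most half as large as the previous one. They become empty after $O(\log n)$ steps. Starting from the end, we extend the embedding from $Z_{i+1}$ to $Z_i$. Condition (E1) comes from Lemma~\ref{lem:peel}, and (E2) holds because $H$ is sparse.

Next, with $R=Z$, we embed all of $M$ except for the inner vertices of links. Apart from isolated vertices, this consists of at most three copies of each block of $H$. So (E1) follows from~\eqref{eq:safe}, and (E2) again follows from sparseness.

Finally we embed the links, taking for $R$ the set $Z$ together with all ends. Claim~\ref{cl:link} gives (E1). For (E2), consider the embeddings of a connected $F$ into the inner vertices. There are none unless $v(F)\le K$. Those that avoid all the sets $S_i\cup\{*_i\}$ are embeddings in $H$, so there are at most $n^{v(F)-\alpha e(F)}$ of them. If there is any other embedding, then $v(F)-\beta e(F)\ge1$ by Claim~\ref{cl:link}, while the total number of embeddings is $O(n)$.

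\smallskip
\emph{Step 5: filling the holes.} Exactly $t$ vertices of $[n]$ are unused. Map the ports of the $t$ holes bijectively to them. No edge containing a port lies inside the union of $Z$ and the ports. Apply Lemma~\ref{lem:ext} once more, with $J$ induced in $H$ by $Z$ and the holes, with $R$ consisting of $Z$ and these ports, and with $W$ the image of $T_0$.

There are $g$ vertices to embed, and $|W|=g+t$. If $X$ lies in a hole and avoids its port $a$, then Claim~\ref{cl:cell} gives
\[\beta e_H(X|Z\cup\{a\})\le\beta e_H(X\cup\{a\}|Z)\le|X|.\]
So (E1) holds, and (E2) holds because $H$ is sparse.

The holes now occupy all leftover vertices and the image of a $g$-set $Q\subseteq T_0$. Claim~\ref{cl:reservoir} embeds $H^-$ into the remaining vertices, and the two embeddings agree on $Z$. Together they form a copy of $H$. We applied Lemma~\ref{lem:ext} $O(\log n)$ times, so $u$ random hypergraphs suffice and the failure probability is $o(1)$.
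\end{proof}

\section{Proofs of the embedding lemmas}\label{sec:embed}

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
Fix $\alpha'\in(\beta,\alpha)$. Sparseness implies $\alpha e(X)\le|X|$ whenever $|X|\le K$. An arbitrary set $X$ splits into bounded components after deleting $\eta_0|X|$ vertices. For small $\eta_0$ and large $K$ we therefore have
\begin{equation}\label{eq:dens}
e(X)\le|X|/\alpha+\eta_0\Delta|X|\le|X|/\alpha'\qquad\text{for all }X\subseteq V(H).
\end{equation}

Put $\eta_1:=\min\{1,\eta\}(1-\beta/\alpha')$. Every non-empty set $U'$ contains a non-empty set $B$ of bounded size with at most $\eta_1|B|$ neighbours in $U'\setminus B$. Indeed, split $U'$ into bounded components by deleting at most $\eta_1|U'|/(2r\Delta)$ vertices, and average over the components. Starting with $U'=U$, find such a set $B$ by exhaustive search, put its neighbours in $U'\setminus B$ into $Z_0$, remove $B$ and these neighbours from $U'$, and repeat. At the end $|Z_0|\le\eta_1|U|$, and the blocks of $H[U]$ over $Z_0$ are bounded.

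Now start with $Z=Z_0$. As long as some subset $X$ of a block over $Z$ satisfies $\beta e(X|Z)>|X|$, add it to $Z$. When this stops, the required inequality holds within each block, and hence for all $X$. By construction and~\eqref{eq:dens},
\[|Z|-|Z_0|\le\beta e(Z)\le(\beta/\alpha')|Z|,\]
so $|Z|\le\eta|U|$.
\end{proof}

We use the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} in the following form. There is an absolute constant $C_0$ such that, if a random set $A$ of $r$-sets in $[n]$ satisfies $\mathbb P(E\subseteq A)\le\kappa^{|E|}$ for all $E$, and $p_0\ge C_0\kappa\log N$, then $\Gr(n,p_0)$ contains some possible value of $A$ with probability at least $1/2$. The calculation below is similar to one in~\cite{KMP}.

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Extend $\varphi$ by a uniformly random injection of $V(J)\setminus R$ into $W$. Any $j$ prescribed values are taken with probability at most $(K/n)^j$. Let $A$ be the image of the set of edges not inside $R$. Fix a set $E$ with $\mathbb P(E\subseteq A)>0$. Split $E$ into the classes $E_i$ that are connected through common vertices in $W$, and let $X_i$ be the set of vertices of $E_i$ in $W$. If $E\subseteq A$, then the preimage of $X_i$ lies in a single block. In particular $|X_i|\le K$.

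Suppose that $E_i$ contains a vertex $\varphi(v)$ with $v\in R$. Then the block is adjacent to $v$, so there are $O(1)$ ways to choose the preimages of the vertices of $X_i$. Moreover, $|X_i|\ge\beta|E_i|$ by (E1). Otherwise the preimages form an embedding of the connected $r$-graph $(X_i,E_i)$ in $J-R$, and by (E2) there are at most $Kn^{|X_i|-\beta|E_i|}$ choices. In both cases the number of choices times $(K/n)^{|X_i|}$ is $O(n^{-\beta|E_i|})$. Hence
\[\mathbb P(E\subseteq A)\le(Cn^{-\beta})^{|E|}\]
for a constant $C$. So a single copy of $\Gr(n,p_0)$ contains an extension of $\varphi$ to all blocks with probability at least $1/2$.

The algorithm uses one copy per round. In a round it embeds blocks into the unused part of $W$ by exhaustive search, until no further block fits. Suppose that the copy contains an extension to all outstanding blocks, and that the round embeds $j$ of them. These occupy at most $Kj$ vertices, which meet at most $Kj$ of the block images in that extension. Any other block would still fit. So the round embeds at least a $1/(K+1)$ fraction of the outstanding blocks.

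The hypotheses persist when the embedded blocks and their images are removed. Thus, conditionally on the past, each round makes this much progress with probability at least $1/2$. We need $O(\log n)$ such rounds out of $\lceil\log^2n\rceil$, and the Chernoff bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:template}]
Gabber and Galil~\cite{GG} construct in polynomial time an acyclic digraph with $O(h)$ vertices and arcs, $h$ inputs and $h$ outputs, in which any $g$ inputs and any $g$ outputs are joined by $g$ vertex-disjoint paths. Replacing each vertex by a binary in-tree followed by a binary out-tree, we may assume that all in-degrees and out-degrees are at most $2$.

Let $T$ be its vertex set, $T_0$ its outputs, and $I$ a set of $g$ inputs. For each $z\in T\setminus I$ create a socket $\sigma_z$ adjacent to $z$ and to the in-neighbours of $z$. Given $Q$, take $g$ disjoint paths from $I$ to $Q$. Match $\sigma_z$ to the predecessor of $z$ if $z$ lies on one of these paths, and to $z$ otherwise. This covers exactly $T\setminus Q$.
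\end{proof}

\section{Proof of the coin lemma and derandomisation}\label{sec:coins}

Deleting a random edge from a uniform hypergraph with $j$ edges costs about $\log_2j$ random bits. The deleted edge is then uniform among the $N-j+1$ non-edges, and so returns more bits than it cost. This exchange is known in data compression as bits-back coding; see~\cite{TBB}.

\begin{proof}[Proof of Lemma~\ref{lem:coin}]
Let $j_1:=e(G)$. Use half of the seed to sample $j_0$ from $\mathrm{Bin}(N,p')$ by inverting the distribution function. The error is $O(N^{-2})$. A.a.s.\ $j_1=(1+o(1))pN\le N/2$ and $j_1-j_0=(1+o(1))(p-p')N$. Condition on such values. Then $G$ is a uniform $j_1$-set of $r$-sets. The other half of the seed is an independent uniform integer in $[0,D_{j_1})$, where $D_{j_1}\ge N^3$.

For $j=j_1,\dots,j_0+1$ we hold a $j$-set $X$ and an integer $z\in[0,D_j)$. If $z\ge j\lfloor D_j/j\rfloor$, we fail. Otherwise write $z=aj+i$ with $0\le i<j$, and delete the $(i+1)$st element $x$ of $X$. Let $b\in\{0,\dots,N-j\}$ be the position of $x$ in the complement of $X\setminus\{x\}$. Continue with $X\setminus\{x\}$ and
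\[z':=a(N-j+1)+b,\qquad D_{j-1}:=(N-j+1)\lfloor D_j/j\rfloor.\]
This is a bijection from the non-failing pairs $(X,z)$ onto all pairs consisting of a $(j-1)$-set and an integer in $[0,D_{j-1})$. So, conditionally on no failure, the pair stays uniform.

Since $N-j+1>j$ and $D_j\ge N^3$, we have $D_{j-1}\ge D_j$. Hence each step fails with probability at most $N^{-2}$. Moreover,
\[D_{j_0}\ge\frac{N^3}{2}\prod_{j=j_0+1}^{j_1}\frac{N-j+1}{j}\ge\frac{N^3}{2}\Big(\frac{N-j_1}{j_1}\Big)^{j_1-j_0}\ge N2^\ell.\]
Output the final set as $G'$, and the final integer modulo $2^\ell$ as $\xi$. Up to an error $O(1/N)$, these are a uniform $j_0$-set and an independent uniform string. Averaging over $j_0$ and $j_1$ proves the lemma. All integers involved have $O(N\log N)$ digits.
\end{proof}

To dispense with the seed, we delete a few edges chosen by a modular sum. Such a rule was used for Poisson processes by Angel, Holroyd and Soo~\cite{AHS}.

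\begin{proof}[Proof of Theorem~\ref{thm:coins}]
For (i), fix $6\lceil\log_2N\rceil$ disjoint families of $w:=\lceil\log^3n/p\rceil$ sets of size $r$. They fit because $pN\ge\log^5n$. Identify one family with $[w]$, and let $x_1<\dots<x_j$ be the edges of $G$ in it. A.a.s.\ $j=\Theta(\log^3n)$ in all families. Delete $x_i$, where $i\equiv x_1+\dots+x_j\pmod j$.

Fix $j$ and a $(j-1)$-set $Y\subseteq[w]$. Adding a point $x$ in the $i$th gap of $Y$ gives a preimage of $Y$ exactly if $x+\sum_{y\in Y}y\equiv i\pmod j$. So $Y$ has $(w-j+1)/j\pm j$ preimages. Record the parity of the position of the original set among these preimages, ordered by $x$. Given $j$, the pair consisting of $Y$ and this bit is within $O(j^2/w)=O(\log^{-2}n)$ of uniform. Also $j-1$ is within $O(\log^{-3/2}n)$ of $\mathrm{Bin}(w,p)$ in total variation.

Summing the errors over the $O(\log n)$ independent families, we see that the remaining hypergraph and the recorded bits are close to $\Gr(n,p)$ with an independent uniform seed. Now apply Lemma~\ref{lem:coin}.

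For (ii), let $\mathsf h$ be the binary entropy function. For a random object, consider minus the binary logarithm of the probability of its outcome. For $G$ this has mean $N\mathsf h(p)$, and for the target it has mean $N\mathsf h(q)+\ell$. Both variances are at most $pN\log_2^2(1/p)=o(\Lambda^2)$. By Chebyshev's inequality, $G$ a.a.s.\ lies in a fixed family of at most $2^{N\mathsf h(p)+o(\Lambda)}$ hypergraphs. Since
\[N\mathsf h(p)-N\mathsf h(q)\le(p-q)N\log_2(e/p)=(1+o(1))\Lambda,\]
every set of that size has probability $o(1)$ under the target distribution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:derand}]
For (i), apply Theorem~\ref{thm:coins} with $q':=1-\prod(1-a_iq)=q-O(q^2)$ in place of $q$. We obtain $\Gr(n,q')$ and $\ell\ge(\theta+\zeta/2)qN$ coins. It remains to label each edge independently with the set of rounds in which it appears. The distribution of a label has entropy $\theta+o(1)$.

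Partition $[0,1)$ into intervals, one for each label sequence in lexicographic order, with lengths equal to their probabilities. Read the coins as a binary fraction and take the interval containing it. This can be done one label at a time, in polynomial time. Each sequence gets its correct probability up to $2^{-\ell}$. A correctly distributed sequence a.a.s.\ lies in a family of size $2^{(\theta+o(1))qN}$. So the total error is $o(1)$.

For the converse, argue as for Theorem~\ref{thm:coins}(ii). The target has entropy $N\sum\mathsf h(a_iq)=N\mathsf h(q)+(\theta+o(1))qN$. The input has entropy $N\mathsf h(q)+(\theta-\zeta+o(1))qN$. Both standard deviations are $o(qN)$.

For (ii), put $S:=\lambda qN\log(1/q)\ge\lambda n$. On a fixed input, the algorithm is a read-once branching program in its coins, of width at most $2^S$ and length at most $S^a$ for a constant $a$. Nisan and Zuckerman~\cite{NZ} give a polynomial time generator with a seed of $O_a(S)$ bits that changes the acceptance probability of every such program by $o(1)$. If $C$ is large, Theorem~\ref{thm:coins} extracts this seed, together with $\Gr(n,q)$, from $\Gr(n,(1+C\lambda)q)$.
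\end{proof}

\section{Proof of Corollary~\ref{cor:examples}}\label{sec:examples}

We may assume that $H$ has an edge, so $m\ge1$. Put $m':=m+\eps/2$. Then $1/m'\ge1/m-\eps/2$, so it suffices to verify Theorem~\ref{thm:main}(b) for $m'$.

For (i) and (ii) we use the switch that sends one vertex $x$ to $*$ and fixes all others. Absorbers based on such twins go back to Krivelevich~\cite{Kri}; see also~\cite{FN}. Let $\deg_Y(x)$ count the edges inside $Y$ that contain $x$. This switch satisfies $\mo(H^\psi)\le m'$ provided that $\mo(H)\le m'$ and
\begin{equation}\label{eq:twin}
e(Y)+\deg_Y(x)\le m'|Y|\qquad\text{for all }Y\ni x.
\end{equation}

\begin{proof}[Proof of (i)]
We have $\mo(H)\le m\le3\Delta/2$. The average degree is at most $2m$, so at least $(1-m/m')n$ vertices $x$ have degree at most $2m'$. For such $x$ and $|Y|\ge3$, the left side of~\eqref{eq:twin} is at most $m(|Y|-2)+2m'\le m'|Y|$. The case $|Y|\le2$ is immediate.
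\end{proof}

\begin{proof}[Proof of (ii)]
Let $|Y|\ge3$. Extend the plane graph induced by $Y$ to a triangulation $\mathcal T$ on $Y$. It has $2|Y|-4$ faces, among them all faces of $H$ inside $Y$. Hence $e(Y)\le2|Y|-4$, and $e(Y)\le2|Y|-5$ unless $Y=V(H)$. In particular $\mo(H)\le2$.

Let $x$ have degree at most $6$, and suppose that~\eqref{eq:twin} fails for $Y$. Then $|Y|<4/\eps$, $\deg_Y(x)=6$ and $e(Y)=2|Y|-5$. So all faces of $\mathcal T$ but one are faces of $H$. By Euler's formula the quantities $6-\deg_{\mathcal T}(y)$ sum to $12$. The three vertices of the exceptional face contribute at most $9$. So some other vertex of $Y$ has degree at most $5$ in $\mathcal T$, and hence in $H$. It is within distance $4/\eps$ of $x$.

Thus~\eqref{eq:twin} holds for every vertex of degree at most $5$, and for every vertex of degree $6$ with no such vertex within distance $4/\eps$. If fewer than $cn$ vertices have degree at most $5$, then by Euler's formula at most $3cn$ have degree at least $7$. For small $c$, at least $n/2$ vertices are then of the second kind.
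\end{proof}

The last switch plays the role of the reservoir graph in~\cite{ABKP}.

\begin{proof}[Proof of (iii)]
Translate each of the given $r$-sets to have minimum $0$, and let $b$ be the largest element that occurs. Choose $k\ge2$ with $2km/(2k-1)\le m'$, and put $L:=(2k+3)b$. Take intervals $I_0,\dots,I_{k-1}$ of length $L$, consecutive ones being separated by $L$ vertices, and let $x_i$ be the last vertex of $I_i$. Let $\psi$ translate $I_i$ onto $I_{i+1}$, with indices modulo $k$, except that $\psi(x_{k-1}):=*$. It fixes all other vertices. Translates of $\psi$ give linearly many switches with disjoint supports.

Let $A$ be one of the $r$-sets, with maximum $\tau$. Let $P$ be the graph on $\mathbb Z_n$ with edges $\{z,z+\tau\}$, and put $\Gamma:=P\cup\psi(P)$. Associate $\{z,z+\tau\}$ with the edge $A+z$. If $\psi(A+z)$ is not a translate of $A$, associate with it the pair $\psi(\{z,z+\tau\})$. In this case $\{z,z+\tau\}$ crosses an end of an interval or contains $x_{k-1}$, so its image is not in $P$. Thus distinct edges of $H^\psi$ arising from $A$ contain distinct edges of $\Gamma$. It therefore suffices to show that $\mo(\Gamma)\le2k/(2k-1)$.

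An edge of $P$ can cross an end of an interval in $2\tau$ positions. For each position, the $k$ crossing edges $y_iy_i'$, with $y_i\in I_i$, and their images $y_{i+1}y_i'$ form a cycle of length $2k$. The only exception is the position with $y_i=x_i$ and $y_i'=x_i+\tau$. There the edge $x_0y_{k-1}'$ is replaced by the path $x_0,\,x_0-\tau,\,*,\,y_{k-1}'$. These $2\tau$ \emph{special} cycles are vertex-disjoint. The other edges of $\Gamma$ form paths of length at least $2k$ between special cycles, and the internal vertices of these paths have degree $2$.

Given $F\subseteq\Gamma$, delete one edge from each special cycle and each of these paths that lies entirely in $F$. This removes at most $e(F)/(2k)$ edges and leaves a forest. Hence $(1-\frac1{2k})e(F)\le v(F)-1$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\paragraph{\bf Stable algorithms.}
Let $\mathcal A$ be any rule, efficient or not, that tries to embed $H$ in $G=\Gr(n,q)$. For $x\in[n]$, obtain $G_x$ from $G$ by resampling the $r$-sets containing $x$, independently for different $x$. Let $S_x$ consist of the vertices of $H$ that $\mathcal A$ places differently in $G$ and $G_x$, together with the vertex placed on $x$ in $G$. Call $\mathcal A$ \emph{stable} if, with probability at least $1/2$, it succeeds on $G$ and on $G_x$ for $cn$ vertices $x$, the corresponding sets $S_x$ have size at most $s$, and no vertex lies in more than $s$ of them.

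If a stable rule exists, then Theorem~\ref{thm:main}(a) holds with $c/s^2$ in place of $c$. To see this, regard the resampled edges at $x$ as edges at a new vertex $n+x$ of $\Gr(2n,q)$. The two embeddings then differ by a switch with support $S_x$, and we can greedily choose $cn/s^2$ disjoint supports. So, for separable $H$, no stable rule beats our algorithm by more than a factor $n^\eps$. We have not shown that our algorithm is itself stable.

\smallskip
\paragraph{\bf Factors and expanders.}
We have not solved B\"ottcher's problem in full. Graphs without small separators are not covered, and we do not reach the threshold of Johansson, Kahn and Vu~\cite{JKV} for factors. For triangle factors,~\eqref{eq:twin} gives $n^{-3/5+\eps}$, which is Krivelevich's exponent~\cite{Kri}, whereas the threshold is $n^{-2/3+o(1)}$. Is there a separable $H$ that can be found in polynomial time at a density polynomially smaller than every $q$ satisfying Theorem~\ref{thm:main}(a)?

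\smallskip
\paragraph{\bf The factor $n^\eps$.}
This loss pays for blocks of bounded size, which we need for exhaustive search. Removing it seems to require a different method. In particular, our results do not decide whether tight Hamilton cycles can be found efficiently at $p=O(1/n)$.

\end{document}
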